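\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\St}{St}
\newcommand{\Cr}{\mathscr C_{\mathrm{sph}}}
\newcommand{\RLF}{\mathrm{Rad}_{\mathrm{LF}}}
\newcommand{\cat}{\textup{CAT(0)}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Amenable groups and compactifications of buildings]{Amenable groups and
compactifications of buildings:\\ a short proof}
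\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a locally finite building. Caprace and L\'ecureux proved that the
amenable subgroups of $\Aut(X)$ are those which virtually fix a point of the
combinatorial compactification of $X$. They also identified this
compactification with a Chabauty closure in the strongly transitive case. We
give short, self-contained proofs of both theorems, using neither the visual
boundary nor any induction on the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Amenable groups acting in non-positive curvature tend to fix points at
infinity, and a well-chosen compactification turns this tendency into a
characterisation. For symmetric spaces this goes back to C.~Moore~\cite{Moo};
Bruhat--Tits buildings were treated by Y.~Guivarc'h and B.~R\'emy~\cite{GR}.
For a building $X$ of arbitrary type, the right object was found by
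P.-E.~Caprace and J.~L\'ecureux~\cite{CL}. One records a spherical residue by
its projections to all spherical residues, and takes pointwise limits of these
records. The result is the \textbf{combinatorial compactification} $\Cr(X)$.
The purpose of this paper is to give simpler proofs of the two main theorems
of~\cite{CL}. All buildings have finite rank.

\begin{thmintro}\label{thm:A}
Let $X$ be a locally finite building.
\begin{itemize}
\item[(i)] Any amenable subgroup of $\Aut(X)$ virtually fixes a point of
$\Cr(X)$.
\item[(ii)] For each $\xi\in\Cr(X)$, the group $\Aut(X)_\xi$ is closed and
amenable.
\end{itemize}
\end{thmintro}

The \textbf{locally finite radical} $\RLF(H)$ of a locally compact group $H$ is
the largest normal subgroup whose finitely generated subgroups are relatively
compact. The hypotheses of the second theorem are those of \cite[\S4]{CL}; in
particular, strong transitivity refers to the full system of apartments.

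\begin{thmintro}\label{thm:B}
Let $X$ be a thick locally finite building and $G<\Aut(X)$ be closed,
type-preserving and strongly transitive. Then $\xi\mapsto\RLF(G_\xi)$ is a
homeomorphism from $\Cr(X)$ onto the Chabauty closure of the set of stabilisers
of spherical residues, equivariant under the normaliser of $G$ in $\Aut(X)$.
Spherical residues $R_n$ converge to $\xi$ exactly when the groups $G_{R_n}$
converge to $\RLF(G_\xi)$.
\end{thmintro}

The original proof of Theorem~\ref{thm:A} develops a theory of sectors, attaches
a transverse building to each point of the visual boundary, and compares
$\Cr(X)$ with the refined visual boundary, each time by induction on the
dimension. It then applies the analogous theorem for the refined
boundary~\cite{Cap}, which rests on the Adams--Ballmann theorem~\cite{AdB},
together with results of \cite{BL,CLy} on centres at infinity. Assertion~(ii)
also follows from~\cite{Lec}, which builds on the same theory of sectors. None
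of these results is used here. Apart from textbook facts on buildings, \cat\
spaces and amenability, we need only Selberg's lemma and Bieberbach's theorem.

For (ii), the point is that minimal galleries from the chambers of a ball to any
given chamber can be made to merge within a bounded distance
(Lemma~\ref{lem:merge}). This comes from comparing heights of roots. Counting
walls then shows that a stabiliser is virtually an extension of a union of
compact groups by a subgroup of $\Z^k$. For (i), we contract the action as far
as possible inside ultralimits of $X$, and find that what remains is Euclidean.
Back in $X$, this means that any finitely many elements of a suitable finite
index subgroup have intersecting minimal sets. The powers of an automorphism
converge pointwise on the closure of its minimal set in $\Cr(X)$, and
compactness does the rest.

Several ideas are borrowed. Sectors, and the fact that they intersect, are
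from~\cite{CL}. Lemma~\ref{lem:finite} is a relative of the finiteness of small
roots and of low elements \cite{BrH,DH}; its proof is Dickson's lemma applied to
the numbers game. The colouring of walls is the one used in \cite{Jan,Lec}.
Averaging distance functions to produce affine ones is the idea of~\cite{AdB},
and subtracting the affine part of a metric is that of~\cite{LS}. Minimal
$1$-Lipschitz maps appear in~\cite{Bru}, the proximal map in~\cite{Jos}, and
ultralimits are used to minimise displacement in \cite{Ize,IK}. For retractions
of flats compare~\cite{CH}, and for discreteness on an invariant flat
compare~\cite[\S3]{Cap}.

We prove the two theorems as they are stated above. The variant of
Theorem~\ref{thm:A} for buildings which are not locally finite
\cite[Theorem~6.1]{CL}, where $\Cr(X)$ is no longer compact, is not treated.

\medskip
Section~\ref{sec:comp} fixes the notation. Sections~\ref{sec:stab}
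and~\ref{sec:fix} are independent of each other and prove parts (ii) and (i) of
Theorem~\ref{thm:A} respectively. Theorem~\ref{thm:B} is deduced from
Section~\ref{sec:stab} in Section~\ref{sec:chab}.

\section{The combinatorial compactification}\label{sec:comp}

\subsection{Preliminaries}

Let $X$ be a locally finite building of type $(W,S)$, viewed as a set of
chambers with Weyl distance $\delta$ and gallery distance $d=\ell\circ\delta$.
Residues are sets of chambers, and $[x,y]$ is the union of the minimal galleries
from $x$ to $y$. The group $\Aut(X)$ is locally compact, with compact open
chamber stabilisers. A subgroup is called amenable if its closure is; this
includes subgroups which are amenable as abstract groups. The type-preserving
automorphisms form an open subgroup of finite index, so \emph{from now on all
actions are type-preserving}.

We use the following standard facts, see \cite[Ch.~5]{AB} and
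\cite[Ch.~21]{MPW}.
\begin{itemize}
\item[(B1)] Let $y\neq y'$ be $s$-adjacent and $u=\delta(y,z)$. Then
$\delta(y',z)\in\{u,su\}$. Which value occurs depends only on the projection of
$z$ to the panel of $y$ and $y'$, and it is $su$ if $\ell(su)>\ell(u)$. Hence,
for any chambers $x,y,z$, we have $\delta(y,z)=h\delta(x,z)$ with
$\ell(h)\le d(x,y)$.
\item[(B2)] If $R$ is a residue of type $J$, then $\delta(y,R)$ is a coset of
$W_J$ with shortest element $w_R(y):=\delta(y,\proj_R y)$, and
$\delta(y,c)=w_R(y)\,\delta(\proj_Ry,c)$ for $c\in R$. If $y,y'$ are
$s$-adjacent, their projections are adjacent or equal. Moreover
$w_R(y')=w_R(y)$ if $d(y,R)=d(y',R)$, and $w_R(y')=sw_R(y)$ otherwise.
\item[(B3)] For residues $\sigma$ and $R$, the set $\proj_\sigma(R)$ is a
residue, and consists of the chambers of $\sigma$ closest to $R$. If $\sigma$
and $R$ meet an apartment in sets having the same stabiliser in its Weyl group,
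then they are parallel, and so have the same cardinality.
\item[(B4)] A set of chambers which is $\delta$-isometric to a subset of $W$
lies in an apartment.
\end{itemize}

\subsection{Two cocycles}

For a spherical residue $\sigma$, let $\St(\sigma)$ be the finite set of
residues contained in $\sigma$. Identify each spherical residue $R$ with the
point $\sigma\mapsto\proj_\sigma(R)$ of $\prod_\sigma\St(\sigma)$. Then $\Cr(X)$
is the closure of the set of spherical residues. It is compact and metrisable,
and $\Aut(X)$ acts continuously on it. In particular, stabilisers are closed.

Let $R_n\to\xi$. By (B3), the residue $\xi(\sigma)$ determines the variation of
$d(\cdot,R_n)$ on a panel $\sigma$ for large $n$. Applying this and (B2) along a
gallery from $x$ to $y$, we see that
\[
b_\xi(x,y)=d(x,R_n)-d(y,R_n)\qquad\text{and}\qquad
\delta_\xi(x,y)=w_{R_n}(x)\,w_{R_n}(y)^{-1}
\]
are independent of $n$ for large $n$, and depend only on the values of $\xi$ on
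panels. Both are cocycles, and they depend equivariantly on $\xi$. If $y,y'$ are
$s$-adjacent, then $\delta_\xi(y,y')$ equals $1$ if $b_\xi(y,y')=0$, and $s$
otherwise.

Conversely, $\xi(\sigma)$ is the set of minima of $b_\xi(\cdot,x)$ on $\sigma$.
Thus $\xi$ is determined by $b_\xi$, hence by its values on panels. By
compactness, convergence in $\Cr(X)$ may be tested on panels.

\section{Sectors and stabilisers}\label{sec:stab}

\subsection{Merging minimal galleries}

Let $\Phi=\Phi^+\sqcup-\Phi^+$ be the root system in the standard representation
$V$ of $W$, with simple roots $\alpha_s$. Let $\hgt$ be the linear form on $V$
with $\hgt(\alpha_s)=1$ for all $s$. Recall that $\ell(w)$ is the number of
positive roots made negative by $w$, that $\ell(ws)>\ell(w)$ if and only if
$w\alpha_s\in\Phi^+$, and that $W$ is discrete in $\mathrm{GL}(V)$
\cite[Ch.~5 and \S6.2]{Hum}.

\begin{lemma}\label{lem:finite}
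Let $\Psi\subset\Phi$ be finite. Only finitely many $w\in W$ satisfy
$w\alpha_s\in\Phi^+\cup\Psi$ for all $s\in S$.
\end{lemma}

\begin{proof}
Positive roots of bounded height are bounded in $V$. Their reflections form a
relatively compact subset of $\mathrm{GL}(V)$, so they are finite in number.
Hence every sequence in $\Phi^+\cup\Psi$ has a subsequence of non-decreasing
height.

Suppose that there are solutions $w_1,w_2,\dots$ of strictly increasing length.
After extracting, we have $\hgt(w_1\alpha_s)\le\hgt(w_2\alpha_s)$ for all $s$.
By linearity $\hgt(w_1\alpha)\le\hgt(w_2\alpha)$ for all $\alpha\in\Phi^+$. So
every positive root made negative by $w_2$ is made negative by $w_1$, and
$\ell(w_2)\le\ell(w_1)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:merge}
For each $r$ there is $r'$ with the following property. Given chambers $x$ and
$z$, some chamber $p$ with $d(x,p)\le r'$ belongs to $[y,z]$ for all $y$ with
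$d(x,y)\le r$.
\end{lemma}

\begin{proof}
Let $-\Psi$ be the finite set of positive roots made negative by some element of
length at most $r$. Among the chambers belonging to all these $[y,z]$, of which
$z$ is one, choose $p$ closest to $x$. Put $w=\delta(x,p)$. It suffices to show
that $w$ satisfies the condition of Lemma~\ref{lem:finite}.

Suppose that $w\alpha_s\notin\Phi^+\cup\Psi$, and let $p'$ be the projection of
$x$ to the $s$-panel $\sigma$ of $p$. Then $\delta(x,p')=ws$ is shorter than
$w$, and the positive root $ws\alpha_s$ is not in $-\Psi$. If $d(x,y)\le r$,
then $\delta(y,p')=hws$ with $\ell(h)\le r$, so $\delta(y,p')\alpha_s$ is
positive. This means that $p'=\proj_\sigma(y)$. Hence
$p'\in[y,p]\subset[y,z]$ for all such $y$, against the choice of~$p$.
\end{proof}

\subsection{Intersections of sectors}

Fix $\xi\in\Cr(X)$ and a sequence $R_n\to\xi$, and put $z_n(y)=\proj_{R_n}(y)$.
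The \textbf{sector} based at a chamber $x$ is
\[
Q(x)=\{p\in X \mid b_\xi(x,p)=d(x,p)\}.
\]
Thus $p\in Q(x)$ if and only if $p\in[x,z_n(x)]$ for infinitely many $n$. In that
case $p\in[x,z_n(x)]$ and $z_n(p)=z_n(x)$ for all large $n$. Write $x\sim y$ if
$Q(x)$ meets $Q(y)$.

\begin{proposition}\label{prop:sectors}
The relation $\sim$ is an equivalence relation with finitely many classes. The
sectors based at finitely many equivalent chambers have a chamber in common.
\end{proposition}

\begin{proof}
If $x\sim y$, then $z_n(x)=z_n(y)$ for all large $n$. Conversely, suppose that
$z_n(y_1)=\dots=z_n(y_k)$ for infinitely many $n$. For these $n$,
Lemma~\ref{lem:merge} gives a chamber of $\bigcap_i[y_i,z_n(y_i)]$ in a fixed
finite ball. Some chamber occurs infinitely often, and it lies in
$\bigcap_iQ(y_i)$. It only remains to bound the number of classes.

Fix $x$ and put $w_n=w_{R_n}(x)$. By a diagonal extraction, we may assume that
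the $R_n$ have the same type $J$, and that for each $y$ the element
$j(y)=\delta(z_n(y),z_n(x))$ of the finite group $W_J$ is independent of $n$ for
large $n$. When $y$ moves to an adjacent chamber, $j(y)$ is unchanged or
multiplied by an element of $J$. So the $j(y)$ generate $W_I$ for some
$I\subset J$. By (B2) and (B1) we have, for large $n$,
\[
\delta_\xi(y,x)\,w_n\,j(y)=\delta(y,z_n(x))=h_nw_n
\qquad\text{with }\ell(h_n)\le d(x,y).
\]
Thus $w_nj(y)w_n^{-1}$ has bounded length. Since finitely many $j(y)$ generate
$W_I$, we may extract again so that $w_nW_Iw_n^{-1}=vW_Iv^{-1}$ for a fixed
$v\in W$.

Let $P_n$ be the $I$-residue of $z_n(x)$. In an apartment containing $x$ and
$z_n(x)$, consider the chamber at Weyl distance $v$ from $x$. By (B3), its
$I$-residue has the same cardinality as $P_n$. This cardinality is bounded,
because $X$ is locally finite. Finally, finitely many inequivalent chambers $y$
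give distinct elements $z_n(y)$ of $P_n$ for large $n$.
\end{proof}

\subsection{Amenability of stabilisers}

Let $G<\Aut(X)$ be closed. Fix a chamber $x$, and put
$\lambda(y)=\delta_\xi(x,y)$ and $\beta(g)=\lambda(gx)$ for $g\in G_\xi$. The
cocycle identity gives $\lambda(gy)=\beta(g)\lambda(y)$, so
$\beta:G_\xi\to W$ is a homomorphism. The following implies
Theorem~\ref{thm:A}(ii).

\begin{proposition}\label{prop:stab}
There are an open subgroup $H$ of finite index in $G_\xi$ and a homomorphism
$\chi:H\to\Z^k$, vanishing on the open subgroup $H\cap\ker\beta$, such that every
compact subset of $\ker\chi$ fixes a chamber. In particular $G_\xi$ is amenable.
\end{proposition}

\begin{proof}
By Selberg's lemma, the finitely generated linear group $W$ has a torsion-free
normal subgroup $W_0$ of finite index $k$. Define the \textbf{colour} of a wall
of $W$ to be the image of its reflection in $W/W_0$. Colours are preserved by
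$W_0$. Distinct walls of the same colour do not cross, since the product of their
reflections lies in $W_0$ and so has infinite order. For $u,v\in W$, let
$\kappa(u,v)\in\Z^k$ count the walls of each colour separating $u$ from $v$.

Put $w_n=w_{R_n}(x)$. For large $n$ we have $\lambda(y)^{-1}w_n=w_{R_n}(y)$, so
the distance from $\lambda(y)$ to $w_n$ is $d(y,R_n)$. Consider
\[
B(y,y')=\kappa(\lambda(y),w_n)-\kappa(\lambda(y'),w_n)\qquad(n\text{ large}).
\]
If $y,y'$ are $s$-adjacent, this is $b_\xi(y,y')$ times the basis vector given by
the colour of $\lambda(y)s\lambda(y)^{-1}$. Hence $B$ is a well-defined cocycle,
invariant under $\beta^{-1}(W_0)$.

\emph{A chamber $p\in Q(x)$ is determined by $B(x,p)$.} Indeed, for large $n$ the
element $\lambda(p)=\delta(x,p)$ lies on a geodesic from $1$ to $w_n$, so
$B(x,p)=\kappa(1,\delta(x,p))$. The walls of a given colour separating $1$ from
$w_n$ are nested, so all geodesics from $1$ to $w_n$ cross them in the same
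order. Therefore $B(x,p)$ determines the set of walls separating $1$ from
$\delta(x,p)$, and hence $\delta(x,p)$. This determines $p$, because
$[x,z_n(x)]$ lies in an apartment.

Let $H=\{g\in G_\xi\mid\beta(g)\in W_0,\ gx\sim x\}$. It is an open subgroup, of
finite index by Proposition~\ref{prop:sectors}. The map $\chi(g)=B(x,gx)$ is a
homomorphism on $H$, and vanishes where $\beta$ is trivial. Let
$F\subset\ker\chi$ be compact. Then $Fx$ is finite, so some $p\in Q(x)$ belongs to
$Q(gx)$ for all $g\in F$. For $g\in F$ we have $g^{-1}p\in Q(x)$ and
\[
B(x,g^{-1}p)=B(gx,p)=B(x,p)-\chi(g)=B(x,p).
\]
Hence $gp=p$.

Every compact subset of $\ker\chi$ thus lies in a compact subgroup, so $\ker\chi$
is amenable. As $H/\ker\chi$ is abelian, $H$ and $G_\xi$ are amenable.
\end{proof}

\section{Fixed points of amenable groups}\label{sec:fix}

\subsection{The Davis realisation}

In this subsection $X$ need not be locally finite. Its Davis realisation $|X|$
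is a quotient of $X\times K$, where $K$ is a finite piecewise Euclidean
simplicial complex depending only on $(W,S)$. It is a complete \cat\ space
\cite{Dav}, \cite[Ch.~12]{AB}, and we denote its metric by $D$. The distance from
$(c,k)$ to $(c',k')$ equals the distance from $(1,k)$ to $(\delta(c,c'),k')$ in
the proper space $|W|$. The chambers containing a point $z$ form a spherical
residue $\supp z$, and $\supp z'\subset\supp z$ for $z'$ near $z$. For a chamber
$c$, the retraction
\[
\rho_c:|X|\to|W|,\qquad (y,k)\mapsto(\delta(c,y),k)
\]
is $1$-Lipschitz, and isometric on each apartment containing $c$.

\begin{lemma}\label{lem:generic}
Every non-empty convex set $Y\subset|X|$ contains a point $o$ with a
neighbourhood $U$ in $Y$ which lies in a single simplex and is a Euclidean ball
centred at $o$, possibly of dimension~$0$.
\end{lemma}

\begin{proof}
Take an open simplex of maximal dimension meeting $Y$, at a point $y$ say. As
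$|X|$ has finitely many shapes, a small ball around $y$ meets only open simplices
having this one as a face. Its intersection with $Y$ is therefore a convex subset
of the chosen simplex. Take $o$ in the relative interior of that subset.
\end{proof}

Let $\Min(g)$ be the set where the displacement of an automorphism $g$ attains
its infimum. By \cite[II.6.2, II.6.8, II.2.13]{BH} we have
\begin{equation}\label{eq:min}
z\in\Min(g)\iff D(z,g^2z)=2D(z,gz).
\end{equation}
If $g$ is elliptic, then $\Min(g)$ is its fixed point set. Otherwise $\Min(g)$ is
the union of the axes of $g$; it is convex, and any two axes bound a flat strip.

\subsection{Dynamics of one automorphism}

Let $M(g)$ be the closure in $\Cr(X)$ of $\{\supp z\mid z\in\Min(g)\}$. An
elliptic automorphism $g$ fixes $M(g)$ pointwise.

\begin{lemma}\label{lem:dynamics}
For each $\xi\in M(g)$, the sequence $(g^n\xi)_{n\ge0}$ converges. Its limit is
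fixed by $g$.
\end{lemma}

\begin{proof}
We may assume that $g$ has an axis. Apply Lemma~\ref{lem:generic} to $\Min(g)$,
and choose a chamber $c$ containing $U$. Let $a:\R\to|X|$ be any axis. Each
triangle with vertices $o,a(t),a(t')$ is flat and lies in $\Min(g)$. The map
$\rho_c$ is isometric on $U$ and on the geodesics issuing from $o$, so it
preserves the angle at $o$ and the two adjacent sides. By the \cat\ law of
cosines, it does not shorten the third side. Hence $\rho_c\circ a$ is a geodesic.

Now let $y$ be a chamber, $\sigma$ be its $s$-panel, and $I$ be an interval on
which $\rho_y\circ a$ is a geodesic. We have $\proj_\sigma(\supp z)=\sigma$ if
and only if $\rho_y(z)$ lies on the wall of $s$. This wall is convex, so $I$
splits into at most three intervals, each mapped either into the wall or into its
complement. On each of them $\proj_\sigma(\supp a(t))$ is constant. Indeed, off
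the wall it is a single chamber, and it is locally constant because nearby points
have smaller supports. For $y'\in\sigma$, it follows from (B1) that on each of
these intervals $\rho_{y'}\circ a$ equals $\rho_y\circ a$ or $s\rho_y\circ a$, and
so is a geodesic.

By induction along a gallery from $c$, the function
$t\mapsto\proj_\sigma(\supp a(t))$ changes value at most $3^{d(c,\sigma)+1}$
times, for every panel $\sigma$. This bound is independent of the axis $a$. It
therefore bounds the number of changes of the sequence $(g^n\xi)(\sigma)$ when
$\xi=\supp z$ with $z\in\Min(g)$. Having at most this many changes is a closed
condition on $\xi$, so the bound holds on $M(g)$. Thus $(g^n\xi)(\sigma)$ is
eventually constant for each panel $\sigma$.
\end{proof}

\subsection{Contracting an action}

Let $G$ be a group acting on $X$. A \textbf{limit} of $X$ is a building $X'$ of
type $(W,S)$ with a $G$-action, not necessarily locally finite, such that for
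each $c'\in X'$ and each finite $F\subset G$ there is $c\in X$ with
\[
\delta(c,gc)=\delta(c',gc')\qquad\text{for all }g\in F.
\]
Consequently, for each $z'\in|X'|$ there is $z\in|X|$ with $D(z,gz)=D(z',gz')$ for
all $g\in F$. A \textbf{contraction} of a metric $G$-space is an equivariant
$1$-Lipschitz map from it to the realisation of some limit of $X$.

Contractions have ultralimits. Let $f_i:Y\to|X_i|$ be contractions and $\omega$
be an ultrafilter on the index set. Fix $y_0\in Y$ and chambers $c_i$ containing
$f_i(y_0)$. Let $X'$ be the set of families of chambers at bounded distance from
$(c_i)$, modulo equality $\omega$-almost everywhere, with the $\omega$-limit of
the Weyl distances. The axioms of a building pass to $X'$. The group $G$ acts on
$X'$, because $D(f_iy_0,gf_iy_0)\le D(y_0,gy_0)$ bounds $d(c_i,gc_i)$, and $X'$ is
clearly a limit of $X$. Since $K$ is compact, $|X'|$ is the metric ultralimit of
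the pointed spaces $(|X_i|,f_iy_0)$. So $f=\lim_\omega f_i$ is a contraction
$Y\to|X'|$, and $D(fy,fy')=\lim_\omega D(f_iy,f_iy')$.

\begin{proposition}\label{prop:tight}
There are a contraction $f:|X|\to|X'|$ and an invariant closed convex set
$Z\subset|X'|$ containing its image, such that every contraction of $Z$ is an
isometric embedding.
\end{proposition}

\begin{proof}
Put $X_0=X$. Given a limit $X_n$, consider the pseudo-metrics on $|X_n|$ obtained
by pulling back $D$ under contractions. Ultralimits provide lower bounds for
chains. By Zorn's lemma there is thus a contraction $f_n:|X_n|\to|X_{n+1}|$ whose
pseudo-metric is minimal. Every contraction of $f_n(|X_n|)$ is then isometric.

Take the ultralimit of the maps $f_k\circ\dots\circ f_n$ as $k\to\infty$, using
as base points the successive images of a point of $|X|$. This gives one limit
$X'$ and contractions $h_n:|X_n|\to|X'|$ with $h_n=h_{n+1}\circ f_n$. Let $f=h_0$,
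and let $Z$ be the closure of the increasing union of the sets $h_n(|X_n|)$.

The map $h_{n+1}$ is isometric on $f_n(|X_n|)$. Being $1$-Lipschitz, it sends the
geodesic joining $f_n(y)$ and $f_n(y')$ to the geodesic joining $h_n(y)$ and
$h_n(y')$. Hence $Z$ is convex. If $J$ is a contraction of $Z$, then
$J\circ h_{n+1}$ is isometric on $f_n(|X_n|)$. So $J$ is isometric on each
$h_n(|X_n|)$, and hence on $Z$.
\end{proof}

Fix such a set $Z$. The nearest point projection to a non-empty invariant closed
convex subset is a contraction, so $Z$ is the only such subset. In particular,
\emph{invariant continuous convex functions on $Z$ are constant}.

\begin{lemma}\label{lem:affine}
Let $F:Z\to\R$ be a Lipschitz convex function such that $F\circ g-F$ is constant
for each $g\in G$. Then $F$ is affine on every geodesic.
\end{lemma}

\begin{proof}
For $y\in Z$, put $F_y=F+\frac12D(y,\cdot)^2$. This function is strongly convex,
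so it has a unique minimum point $Jy$, and
$F_y(p)\ge F_y(Jy)+\frac12D(p,Jy)^2$ for all $p$. The map $J:Z\to Z$ is
equivariant.

Let $y'=Jy$ and $z'=Jz$, let $p$ be their midpoint, and put $l=D(y',z')$ and
$\Delta=\frac12(F(y')+F(z'))-F(p)\ge0$. The \cat\ inequality gives
\[
F_y(y')+\tfrac18l^2\le F_y(p)\le\tfrac12\bigl(F_y(y')+F_y(z')\bigr)
-\Delta-\tfrac18l^2 .
\]
So $F_y(z')-F_y(y')\ge2\Delta+\frac12l^2$. Adding the same inequality with $y$
and $z$ exchanged, we get
\[
8\Delta+2l^2\le D(y,z')^2+D(z,y')^2-D(y,y')^2-D(z,z')^2\le D(y,z)^2+l^2 .
\]
The last step holds because, in a \cat\ quadrilateral, the sum of the squared
diagonals is at most the sum of the squared sides. Thus $l^2+8\Delta\le D(y,z)^2$.
It follows that $J$ is a contraction, hence isometric, and that $\Delta=0$. The
set $J(Z)$ is then closed, convex and invariant, so it equals $Z$. Hence $F$ is
affine at the midpoint of every segment.
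\end{proof}

\subsection{Flatness}

\begin{proposition}\label{prop:flat}
If $G$ preserves a mean $m$ on the bounded functions on $Z$, then $Z$ is
isometric to a convex subset of a finite-dimensional Euclidean space.
\end{proposition}

\begin{proof}
Choose $o$ and $U$ for $Z$ as in Lemma~\ref{lem:generic}. Consider the invariant
pseudo-metrics $e\le D$ on $Z$ of the form $e(y,y')=\|Ay-Ay'\|$, where $A$ maps
$Z$ to a Hilbert space and is affine on geodesics. Zero is one of them, and
ultraproducts of Hilbert spaces show that they are stable under pointwise limits.
So we may choose $e$ maximal. Put $q=\sqrt{D^2-e^2}$; along any geodesic, $q$ is
proportional to $D$. We shall prove that $q=0$. Then $A$ is isometric, and $A(Z)$
lies in the affine span of $A(U)$, as desired.

\medskip\noindent
\emph{Step 1: $q$ is a pseudo-metric, and each $q(\cdot,z)$ is convex.}
Take three points of $Z$ which are not on a geodesic, and a comparison triangle
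in $\R^2$. Let $\bar A$ be the affine map on $\R^2$ which agrees with $A$ at the
vertices, hence along the sides. Every direction in $\R^2$ is that of a segment
joining a vertex to the opposite side. The \cat\ inequality and $e\le D$ therefore
show that $\bar A$ is $1$-Lipschitz. So
\[
(u,v)\mapsto\bigl(\|u-v\|^2-\|\bar Au-\bar Av\|^2\bigr)^{1/2}
\]
is the distance associated with a seminorm on $\R^2$. It equals $q$ on pairs of
vertices, and is at least $q$ between a vertex and a point of the opposite side.
Both claims follow.

\medskip\noindent
\emph{Step 2: the functions $\varphi_z(y)=q(y,z)-q(o,z)$ satisfy
$m_z[\varphi_z(y)^2]=0$ for all $y$.}
Here $m_z$ denotes the mean in the variable $z$; note that
$|\varphi_z(y)-\varphi_z(y')|\le q(y,y')$ and $\varphi_z(o)=0$. The function
$F(y)=m_z[\varphi_z(y)]$ is convex and Lipschitz, and $F(gy)=F(y)-F(g^{-1}o)$. By
Lemma~\ref{lem:affine} it is affine. So, if $p$ is the midpoint of $y$ and $y'$,
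the bounded non-negative function
$z\mapsto\frac12(\varphi_z(y)+\varphi_z(y'))-\varphi_z(p)$ has mean zero, and
hence so has its square.

Let $L^2(m)$ be the Hilbert space obtained from the bounded functions on $Z$ and
the form $m[\psi\psi']$. We have just shown that the map $A':Z\to L^2(m)$ sending
$y$ to $z\mapsto\varphi_z(y)$ is affine on geodesics. The pseudo-metric
$\|A'y-A'y'\|$ is invariant and at most $q$. Thus $(A,A')$ defines a competitor
of $e$. By maximality $A'$ is constant, equal to $A'o=0$.

\medskip\noindent
\emph{Step 3: $q=0$.}
Suppose not. View $U$ as a ball around the origin $o$ of a vector space $T$. On
$U$, the pseudo-metric $q$ comes from a seminorm on $T$. This seminorm is
non-zero, since every geodesic from $o$ starts in $U$. Let $T_1$ be a complement
of its kernel, and choose $\varepsilon>0$ so small that the compact sphere
$\Sigma=\{v\in T_1\mid q(o,v)=\varepsilon\}$ of the seminorm lies in $U$.

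We claim that each $\varphi_z$ takes a value at least $\varepsilon$ on $\Sigma$.
This is clear if $q(o,z)=0$. Otherwise take $u\neq o$ on the geodesic from $o$ to
$z$, close to $o$. The path from $-u$ through $o$ to $z$ is a local geodesic,
hence a geodesic. So $\varphi_z(-u)=q(o,-u)>0$. The $T_1$-component $u_1$ of $-u$
is at $q$-distance zero from $-u$, whence $\varphi_z(u_1)=q(o,u_1)>0$. By
convexity, $\varphi_z\ge\varepsilon$ at the point where the ray from $o$ through
$u_1$ meets $\Sigma$.

If $N$ is a finite $\varepsilon/2$-net of $\Sigma$, we obtain
$\sum_{y\in N}\varphi_z(y)^2\ge\varepsilon^2/4$ for all $z$. This contradicts
Step~2.
\end{proof}

\subsection{End of the proof}

We use Bieberbach's theorem in the following form \cite[\S5.4]{Rat}: \emph{a
discrete group of isometries of a Euclidean space preserves a non-empty affine
subspace on which a finite index subgroup acts by translations}.

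\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
Let $G<\Aut(X)$ be amenable; we may assume it closed. Take $f$ and $Z$ as in
Proposition~\ref{prop:tight}. For $z_0\in|X|$, the map $g\mapsto gf(z_0)$ is
locally constant, so it pushes a left invariant mean on $L^\infty(G)$ forward to
an invariant mean on the bounded functions on $Z$. By
Proposition~\ref{prop:flat}, we may view $Z$ as a convex set with non-empty
interior in a Euclidean space $E$. The action of $G$ extends to $E$.

The image of $G$ in the isometry group of $E$ is discrete. Indeed, take $o$ and
$U$ for $Z$ as in Lemma~\ref{lem:generic}. An element which moves $o$ little
enough maps a smaller ball around $o$ into $U$. The projection $|X'|\to K$ is
$G$-invariant and injective on $U$. So this element fixes the smaller ball
pointwise, and acts trivially on $E$.

The distance to the affine subspace given by Bieberbach's theorem is an invariant
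convex function, hence is constant on $Z$. That subspace is therefore $E$, and a
finite index subgroup $G_0<G$ acts on $E$ by translations. Any $z\in Z$ now
satisfies $D(z,g^2z)=2D(z,gz)$ for all $g\in G_0$, and is fixed by all
commutators of $G_0$. Since $X'$ is a limit of $X$, we deduce
from~\eqref{eq:min} that, in $|X|$, \emph{any finitely many of the sets $\Min(g)$
with $g\in G_0$ intersect, and all commutators of $G_0$ are elliptic}.

By compactness, the closed $G_0$-invariant set $M=\bigcap_{g\in G_0}M(g)$ is
non-empty. Commutators fix it pointwise, so the elements of $G_0$ commute on $M$.
Suppose that $g_1,\dots,g_k\in G_0$ fix $\xi\in M$, and let $g\in G_0$. By
Lemma~\ref{lem:dynamics}, the point $\lim_ng^n\xi\in M$ exists, and it is fixed
by $g_1,\dots,g_k$ and $g$. So every finite subset of $G_0$ fixes a point of $M$.
By compactness again, so does $G_0$.
\end{proof}

\section{The group-theoretic compactification}\label{sec:chab}

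Let $X$ and $G$ be as in Theorem~\ref{thm:B}. The Chabauty space of closed
subgroups of $G$ is compact and metrisable. If $L_n\to L$ in this space, then
every element of $L$ is the limit of a sequence $g_n\in L_n$, and every
accumulation point of such a sequence lies in $L$. For $\xi\in\Cr(X)$, put
\[
L_\xi=\{g\in G_\xi\mid\delta_\xi(y,gy)=1\text{ for all }y\in X\}.
\]
Since $\lambda(gy)=\beta(g)\lambda(y)$, this is the kernel of $\beta$, and it
suffices to check the condition for one chamber~$y$.

\begin{lemma}\label{lem:radical}
We have $L_\xi=\RLF(G_\xi)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:stab}, every finitely generated subgroup of the normal
subgroup $L_\xi$ virtually fixes a chamber, and so is relatively compact.
Conversely, an element $g\in\RLF(G_\xi)$ has bounded orbits, so it fixes a point
of $|X|$ and stabilises a spherical residue $\sigma$. It then stabilises the
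residue $\xi(\sigma)$, on which $b_\xi$ vanishes. Hence $\delta_\xi(y,gy)=1$ for
$y\in\xi(\sigma)$.
\end{proof}

\begin{proposition}\label{prop:chab}
If $R_n\to\xi$, then $G_{R_n}\to L_\xi$.
\end{proposition}

\begin{proof}
By compactness, we may assume that $G_{R_n}\to L$; we must show that $L=L_\xi$.
Let $g=\lim g_n$ with $g_n\in G_{R_n}$. For each chamber $y$ and large $n$ we
have $gy=g_ny$, whence $w_{R_n}(gy)=w_{R_n}(y)$. So $g$ preserves $b_\xi$ and
$\delta_\xi(y,gy)=1$. Thus $L\subset L_\xi$.

For the converse, fix a chamber $x$, put $z_n=\proj_{R_n}(x)$, and choose an
apartment $A_n$ containing $x$ and $z_n$. Write $A_n=k_nA_0$ with $k_n\in G_x$.
After extracting, $k_n$ converges to some $k$; put $A=kA_0$. Each finite subset
of $A$ lies in $A_n$ for large $n$. Moreover $k_n\Fix_G(A_0)k_n^{-1}$ fixes
$z_n$, so it lies in $G_{R_n}$. Hence $\Fix_G(A)\subset L$.

Let $g\in L_\xi$, and let $\Omega$ be a ball of $A$ centred at $x$. Take $n$ so
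large that $\Omega\subset A_n$ and $\delta(gy,R_n)=\delta(y,R_n)$ for all
$y\in\Omega$, and put $z'_n=\proj_{R_n}(gx)$. We claim that
\[
\delta(gy,z'_n)=\delta(y,z_n)\qquad\text{for all }y\in\Omega .
\]
This holds for $y=x$. Assume that it holds for $y$, with common value $u$, and
let $y'\in\Omega$ be $s$-adjacent to $y$ and further from $x$. Then
$\delta(y',z_n)=su$, while $\delta(gy',z_n')$ belongs to $\{u,su\}$ and to the
coset $\delta(y',R_n)$. If this coset does not contain $u$, we are done. If it
does, then the wall of $A_n$ between $y$ and $y'$ crosses $R_n$. It therefore
does not separate $x$ from $z_n$, so $y$ and $z_n$ are on the same side of it.
Thus $\ell(su)>\ell(u)$, and (B1) proves the claim.

By (B4), the set $g\Omega\cup\{z_n'\}$ lies in an apartment. Strong transitivity
gives $h_n\in G$ mapping $A_n$ to that apartment and $x$ to $gx$. Then $h_n$
agrees with $g$ on $\Omega$ and sends $z_n$ to $z'_n$, so $h_n\in G_{R_n}$.
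Letting $\Omega$ exhaust $A$, we obtain an accumulation point $h\in L$ which
agrees with $g$ on $A$. Hence $g\in h\Fix_G(A)\subset L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:chab}, the map $\xi\mapsto L_\xi$ extends $R\mapsto G_R$
and preserves limits of sequences from the dense set of spherical residues. As
both spaces are metrisable, it is continuous. Its image is the Chabauty closure
of the groups $G_R$, and its equivariance is clear from Lemma~\ref{lem:radical}.
Since $\Cr(X)$ is compact, all assertions follow once we know that it is
injective.

Let $R_n\to\xi$, and suppose that $\delta_\xi(y,y')=1$. Then
$w_{R_n}(y)=w_{R_n}(y')$ for large $n$. By strong transitivity, some $g_n\in G$
maps the pair $(y,\proj_{R_n}y)$ to $(y',\proj_{R_n}y')$. Then $g_n\in G_{R_n}$,
and an accumulation point of $(g_n)$ is an element of $L_\xi$ sending $y$ to
$y'$. So the $L_\xi$-orbits on $X$ are exactly the classes of the relation
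$\delta_\xi(y,y')=1$. On a panel $\sigma$, they cut out the partition
$\{\sigma\}$ if $\xi(\sigma)=\sigma$, and $\{\{c\},\sigma\setminus\{c\}\}$ if
$\xi(\sigma)=\{c\}$. As $\sigma$ has at least three chambers, this partition
determines $\xi(\sigma)$. Hence $L_\xi$ determines~$\xi$.
\end{proof}

\end{document}
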